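\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[3]

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\E}[1]{\mathsf{E}\left[#1\right]}
\newcommand{\up}[1]{\langle #1\rangle}
\newcommand{\Pm}{P_{\textnormal{miss}}}
\newcommand{\piv}{\operatorname{piv}}

\begin{document}

\title{Covering Spread Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random pattern of points is $q$-spread if any $k$ given points all
belong to it with probability at most $q^k$. A covering-set, which
retains every point independently with probability $p$, is required to
contain one of the possible patterns. The spread lemma guarantees this
once $p$ exceeds a constant times $q\ln\ell$, where $\ell$ is the size
of the patterns. We study the best constant. It is shown that the
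covering-set fails with probability at most
$\frac52\ell(1-p)^{1/(eq)}$. This lowers the constant in the spread
lemma, and in the fractional Kahn-Kalai theorem, from about $5.77$ to
$e$. The constant is at least $1$, and this gap is left open. The error
exponent, however, is determined exactly: under the weaker hypothesis
of the Park-Pham theorem, the probability of failure is at most
$C_\delta\ell^{25}(1-p)^{(1-\delta)/q}$ for every $\delta\in(0,1)$, and
the exponent $1/q$ cannot be increased.
\end{abstract}

\section{Introduction}

A pattern of at most $\ell$ points is drawn at random from some
collection. Its law is \emph{$q$-spread}: any $k$ given points all
belong to it with probability at most $q^k$. A covering-set is drawn
independently, by retaining each point of the ground set with
probability $p$. It will hardly ever contain the pattern that was
drawn, but it may contain another pattern of the collection. In this
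paper we ask how large $p$ must be for this to be likely.

The order of magnitude is given by the spread lemma, which originates
in the work of Alweiss, Lovett, Wu, and Zhang on sunflowers
\cite{alwz} and was sharpened by Frankston, Kahn, Narayanan, and Park
\cite{fknp} and by Rao \cite{rao}. It says that $p=Kq\ln\ell$ suffices
for an absolute constant $K$, and it implies Talagrand's fractional
version \cite{talagrand} of the Kahn-Kalai conjecture \cite{kahnkalai}.
Park and Pham \cite{parkpham} proved the conjecture itself. Bell
\cite{bell} showed that, under their hypothesis, $p=48q\log_2(\ell/\epsilon)$
reduces the probability of failure to $\epsilon$.

The best constants in these results are not known. Tran and Vu
\cite{tranvu} obtained $p\approx3.998\,q\log_2\ell$ for large $\ell$,
that is, $K\approx5.77$, and they suggest that this may be the limit of
their method. Recent works on spread laws and thresholds
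\cite{li,camposcheng} pursue other questions, and we know of no smaller
value of $K$. The coupon collector shows that $K$ cannot be less than
$1$.

We shall show that every $K>e$ is admissible. In fact, the probability
of failure is at most $\frac52\ell(1-p)^{1/(eq)}$ for all values of the
parameters, and $\ell$ need only bound the \emph{expected} size of the
pattern. We also show that the dependence on $\epsilon$ is exactly that
of the coupon collector. This determines the optimal constant in Bell's
theorem in the regime where $\ln(1/\epsilon)$ is much larger than
$\ln\ell$.

Our results fall short of a complete solution in two respects. We do
not decide where the best $K$ lies in $[1,e]$. And the value $e$ is
proved only for spread laws, and hence for the fractional threshold; we
do not improve the coefficient of $\ln\ell$ in the Park-Pham theorem.

Our approach resembles the treatment of covering by Lapidoth, Mal\"ar,
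and Wang \cite{lmw}. They pose it as a rate-distortion problem in which
a missed point is forbidden. A random set of density $p$ covers $k$
given points with probability $p^k$, so each point that has to be
covered costs $-\ln p$ nats, whereas the other points are free. We set
up a problem of the same kind, where a helper completes the covering-set
at the least cost in relative entropy and in added points. A
differential analogue of the price $-\ln p$ shows that the optimal cost
falls, as $p$ grows, at a rate proportional to the number of points
that the helper cannot spare. Spreadness shows that there are many such
points. Earlier proofs halve the pattern in rounds; here it shrinks in
continuous time.

Several ingredients come from elsewhere. Planting a pattern in the
covering-set and studying the likelihood ratio is the approach of
Mossel, Niles-Weed, Sun, and Zadik \cite{mnsz}. The count in
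Lemma~\ref{lem:count} adapts the count of minimal fragments in
\cite{parkpham}. Lemma~\ref{lem:decay} is akin to the formula of Guo,
Shamai, and Verd\'u \cite{gsv} for the effect of the dark current on a
Poisson channel.

Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:spread}
treats spread patterns, Section~\ref{sec:thresholds} derives the
consequences for thresholds and sunflowers, and
Section~\ref{sec:exponent} finds the error exponent.

\section{Notation}\label{sec:notation}

All patterns are subsets of a finite ground set $V$. Fixed subsets are
written $\vect{r},\vect{s},\vect{w},\vect{z}$, and random subsets are
written in the corresponding capitals. We abbreviate
$\vect{z}\setminus\{v\}$ to $\vect{z}-v$. For a family $\set{H}$ of
subsets, $\up{\set{H}}$ is the family of all sets that contain a member
of $\set{H}$. Relative entropy, in nats, is denoted by
$D(\cdot\|\cdot)$.

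For $p\in(0,1)$, the law $\mu_p$ includes each point of $V$
independently with probability $p$. The probability of failure is
\begin{equation*}
  \Pm(\set{H},p)\triangleq1-\mu_p\bigl(\up{\set{H}}\bigr).
\end{equation*}

We attach to each point of $V$ an independent Poisson process of
intensity one. The points with an arrival in a time interval of length
$t$ form a set of law $\mu_p$, where $p=1-e^{-t}$. Throughout, $p$ and
$t$ are related in this way, $q$ is a positive number, and
\begin{equation}\label{eq:gamma}
  \gamma\triangleq\frac{q(1-p)}{p}=\frac{q}{e^t-1}\le\frac qt.
\end{equation}
We shall use the identity
\begin{equation}\label{eq:shift}
  \mu_p(\vect{z}\setminus\vect{r})\,q^{|\vect{r}|}
  =\mu_p(\vect{z})\,\gamma^{|\vect{r}|},
  \qquad\vect{r}\subseteq\vect{z}.
\end{equation}

\section{Covering a Spread Pattern}\label{sec:spread}

Consider a random pattern $\vect{S}$, and let $\set{H}$ be the family
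of sets that it takes with positive probability. We say that $\vect{S}$
is $q$-spread if
\begin{equation*}
  \Pr[\vect{r}\subseteq\vect{S}]\le q^{|\vect{r}|}
  \qquad\textnormal{for all }\vect{r}\subseteq V.
\end{equation*}

\begin{thm}\label{thm:spread}
If $\vect{S}$ is $q$-spread and $\ell=\E{|\vect{S}|}$, then for all
$p\in(0,1)$,
\begin{equation}\label{eq:main}
  \Pm(\set{H},p)\le\tfrac52\,\ell\,(1-p)^{1/(eq)}.
\end{equation}
In particular, $\Pm(\set{H},p)\le\epsilon$ whenever
$p\ge eq\ln\frac{5\ell}{2\epsilon}$.
\end{thm}

For comparison, divide $V$ into $\ell$ groups of $1/q$ points each, and
let $\vect{S}$ pick one point from each group, independently and
uniformly. This pattern is $q$-spread, and
\begin{equation}\label{eq:coupon}
  \Pm(\set{H},p)=1-\bigl(1-(1-p)^{1/q}\bigr)^{\ell}.
\end{equation}
If $q=1/\ell$ and $p=Kq\ln\ell$ with $K<1$, then \eqref{eq:coupon}
tends to one as $\ell\to\infty$. Thus the exponent in \eqref{eq:main}
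is within a factor $e$ of the best possible.

To prove Theorem~\ref{thm:spread}, we let a helper complete the
covering-set, and we follow the cost of the best helper as $t$ grows.
Lemma~\ref{lem:count} bounds this cost in terms of the number of
critical points, and Lemma~\ref{lem:decay} shows that the same number
governs its decay. With Section~\ref{sec:thresholds} in mind, we work
under the weaker assumption that, for some $A\ge1$,
\begin{equation}\label{eq:A}
  \Pr[\vect{r}\subseteq\vect{S}]\le A\,q^{|\vect{r}|}
  \qquad\textnormal{for all }\vect{r}\subseteq V.
\end{equation}

\emph{Scheme 1:} The covering-set $\vect{W}$ has law $\mu_p$ and is
independent of $\vect{S}$. A helper observes both and chooses a
\emph{patch} $\vect{R}$ such that
\begin{equation*}
  \vect{R}\subseteq\vect{S}\setminus\vect{W},\qquad
  \vect{Z}\triangleq\vect{W}\cup\vect{R}\in\up{\set{H}}.
\end{equation*}
The choice $\vect{R}=\vect{S}\setminus\vect{W}$ is always allowed. The
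helper may randomize, so a \emph{rule} is a conditional law of
$\vect{R}$ given $(\vect{S},\vect{W})$. Define
\begin{equation}\label{eq:J}
  J(t)\triangleq\min_{\textnormal{rules}}
  \Bigl\{D(P_{\vect{Z}}\|\mu_p)+\E{|\vect{R}|}\Bigr\}.
\end{equation}
The rules form a compact set that does not depend on $t$, and the cost
in \eqref{eq:J} is jointly continuous in the rule and in $t>0$. Hence
the minimum is attained and $J(\cdot)$ is continuous. The patch is
nonempty whenever $\vect{W}\notin\up{\set{H}}$, so an optimal rule
satisfies
\begin{equation}\label{eq:missJ}
  \Pm(\set{H},p)\le\E{|\vect{R}|}\le J(t).
\end{equation}

Fix $t$ and an optimal rule, and let
$L(\vect{z})\triangleq P_{\vect{Z}}(\vect{z})/\mu_p(\vect{z})$. When
$L(\vect{z})>0$, we call a point $v\in\vect{z}$ \emph{critical} if
\begin{equation}\label{eq:critical}
  L(\vect{z}-v)=0\quad\textnormal{or}\quad
  L(\vect{z}-v)\ge e\,L(\vect{z}),
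\end{equation}
and we denote the set of critical points by $C(\vect{z})$. This set
depends on $\vect{z}$ alone, and not on which of its points came from
the helper.

\begin{lem}\label{lem:count}
Under \eqref{eq:A},
\begin{equation*}
  J(t)\le\ln A+e\gamma\,\E{|C(\vect{Z})|}.
\end{equation*}
\end{lem}

\begin{IEEEproof}
We first show that $\vect{R}\subseteq C(\vect{Z})$ with probability
one. Let $(\vect{s},\vect{w},\vect{r})$ have positive probability, let
$\vect{z}=\vect{w}\cup\vect{r}$, and let $v\in\vect{r}$. If
$\vect{z}-v\notin\up{\set{H}}$, then $L(\vect{z}-v)=0$ and $v$ is
critical. Otherwise $\vect{r}-v$ is also an allowed patch, and we may
move a small probability $\alpha$ from $(\vect{s},\vect{w},\vect{r})$
to $(\vect{s},\vect{w},\vect{r}-v)$. This moves probability $\alpha$
from $\vect{z}$ to $\vect{z}-v$ and lowers $\E{|\vect{R}|}$ by
$\alpha$. The right derivative of the cost at $\alpha=0$ is
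\begin{equation*}
  \ln L(\vect{z}-v)-\ln L(\vect{z})-1,
\end{equation*}
which is read as $-\infty$ if $L(\vect{z}-v)=0$. By optimality it is
nonnegative, so $v$ is again critical.

We next use spreadness. Since $\vect{R}\subseteq\vect{S}$, and since
$\vect{S}$ is independent of $\vect{W}$,
\begin{equation}\label{eq:cond}
  \Pr[\vect{r}\subseteq\vect{R}\mid\vect{W}=\vect{w}]
  \le A\,q^{|\vect{r}|}.
\end{equation}
The event $\{\vect{Z}=\vect{z},\vect{R}=\vect{r}\}$ implies
$\vect{W}=\vect{z}\setminus\vect{r}$. By \eqref{eq:cond} and
\eqref{eq:shift}, its probability is at most
$A\mu_p(\vect{z})\gamma^{|\vect{r}|}$. Writing
$\pi(\vect{r}|\vect{z})$ for the conditional law of $\vect{R}$ given
$\vect{Z}$, we obtain
\begin{equation*}
  L(\vect{z})\,\pi(\vect{r}|\vect{z})\le A\,\gamma^{|\vect{r}|}.
\end{equation*}
Consequently,
\begin{IEEEeqnarray*}{rCl}
  J(t)&=&\E{\ln L(\vect{Z})+|\vect{R}|}\\
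  &\le&\ln A+\E{\ln\frac{(e\gamma)^{|\vect{R}|}}
                        {\pi(\vect{R}|\vect{Z})}}\\
  &\le&\ln A+\mathsf{E}\biggl[\ln\sum_{\vect{r}\subseteq C(\vect{Z})}
       (e\gamma)^{|\vect{r}|}\biggr]\\
  &=&\ln A+\ln(1+e\gamma)\,\E{|C(\vect{Z})|},
\end{IEEEeqnarray*}
where the second inequality is Jensen's, applied conditionally on
$\vect{Z}$. It remains to note that $\ln(1+e\gamma)\le e\gamma$.
\end{IEEEproof}

Forcing $k$ fixed points into the covering-set costs $-k\ln p$ nats,
and the derivative of this quantity with respect to $t$ is
$-k(1-p)/p$. The next lemma says that every critical point lowers the
cost at least as fast as a forced point.

\begin{lem}\label{lem:decay}
For every $t>0$,
\begin{equation*}
  \limsup_{h\downarrow0}\frac{J(t+h)-J(t)}{h}
  \le-\frac{1-p}{p}\,\E{|C(\vect{Z})|}.
\end{equation*}
\end{lem}

\begin{IEEEproof}
The proof is given in the Appendix.
\end{IEEEproof}

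\begin{lem}\label{lem:J}
Under \eqref{eq:A}, with $\ell=\E{|\vect{S}|}$ and for all $t\ge q$,
\begin{equation*}
  J(t)\le\ln A+\tfrac52\,\ell\,e^{-t/(eq)}.
\end{equation*}
\end{lem}

\begin{IEEEproof}
We have $(1-p)/p=\gamma/q$. By Lemmas~\ref{lem:count} and
\ref{lem:decay}, the upper right derivative of $J$ is therefore at most
$-(J(t)-\ln A)/(eq)$. Since $J$ is continuous, it follows that
\begin{equation}\label{eq:monotone}
  \bigl(J(t)-\ln A\bigr)\,e^{t/(eq)}
  \quad\textnormal{is nonincreasing in }t.
\end{equation}

To bound the initial value, consider the rule
$\vect{R}=\vect{S}\setminus\vect{W}$. Let $\vect{S}'$ be an independent
copy of $\vect{S}$. Under this rule $\vect{Z}=\vect{W}\cup\vect{S}$,
and the likelihood ratio is
\begin{equation*}
  L_0(\vect{z})=\E{p^{-|\vect{S}'|}\,
  \mathbf{1}\{\vect{S}'\subseteq\vect{z}\}}.
\end{equation*}
For fixed $\vect{s}$ and $\vect{s}'$, the probability that
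$\vect{s}'\subseteq\vect{W}\cup\vect{s}$ is
$p^{|\vect{s}'\setminus\vect{s}|}$. Hence
\begin{IEEEeqnarray*}{rCl}
  \E{L_0(\vect{W}\cup\vect{s})}
  &=&\E{p^{-|\vect{S}'\cap\vect{s}|}}\\
  &=&\sum_{\vect{r}\subseteq\vect{s}}
     \Bigl(\frac{1-p}{p}\Bigr)^{|\vect{r}|}
     \Pr[\vect{r}\subseteq\vect{S}']\\
  &\le&A\,(1+\gamma)^{|\vect{s}|}.
\end{IEEEeqnarray*}
Jensen's inequality, conditionally on $\vect{S}$, now gives
\begin{equation*}
  J(t)\le\ln A+\ell\ln(1+\gamma)+\ell.
\end{equation*}
At $t=q$ we have $\gamma\le1$ by \eqref{eq:gamma}. The claim follows
from \eqref{eq:monotone}, because $(1+\ln2)\,e^{1/e}<2.45$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:spread}]
If $\ell<1$, then $\emptyset\in\set{H}$ and $\Pm(\set{H},p)=0$. If
$\ell\ge1$ and $t<q$, then the right-hand side of \eqref{eq:main}
exceeds one. In the remaining case \eqref{eq:main} follows from
\eqref{eq:missJ} and Lemma~\ref{lem:J} with $A=1$. The last assertion
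follows from $1-p\le e^{-p}$.
\end{IEEEproof}

\section{Thresholds and Sunflowers}\label{sec:thresholds}

We now turn to an increasing family $\set{F}$ of subsets of $V$ that is
nonempty and does not contain $\emptyset$. Its threshold
$p_c(\set{F})$ is the value of $p$ at which $\mu_p(\set{F})=1/2$. Its
fractional expectation threshold $q_f(\set{F})$ is the largest $q$ for
which some nonnegative function $g$ satisfies
\begin{equation}\label{eq:frac}
  \sum_{\vect{r}\subseteq\vect{s}}g(\vect{r})\ge1
  \ \textnormal{ for all }\vect{s}\in\set{F},\qquad
  \sum_{\vect{r}}g(\vect{r})\,q^{|\vect{r}|}\le\frac12.
\end{equation}
The theorem of \cite{fknp} bounds the ratio of the two thresholds by a
multiple of $\ln\ell$, where $\ell\ge2$ bounds the sizes of the minimal
members of $\set{F}$.

\begin{thm}\label{thm:threshold}
If the minimal members of $\set{F}$ have at most $\ell$ points, then
\begin{equation*}
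  p_c(\set{F})\le e\,q_f(\set{F})\,(\ln\ell+6).
\end{equation*}
\end{thm}

\begin{IEEEproof}
Let $q>q_f(\set{F})$. The first condition in \eqref{eq:frac} need only
be imposed on the minimal members of $\set{F}$. Linear programming
duality therefore yields nonnegative weights $y(\vect{s})$ on these
members, of total weight greater than $1/2$, such that
$\sum_{\vect{s}\supseteq\vect{r}}y(\vect{s})\le q^{|\vect{r}|}$ for all
$\vect{r}$. Normalizing them, we obtain a random pattern that satisfies
\eqref{eq:A} with $A=2$.

Apply Scheme~1 with an optimal rule at time $t_1=eq\ln(9\ell)$. By
Lemma~\ref{lem:J},
\begin{equation*}
  \E{|\vect{R}|}\le\ln2+\tfrac5{18}<1.
\end{equation*}
Conditionally on $\vect{W}=\vect{w}$, the patch is $2q$-spread by
\eqref{eq:cond}, and each of its possible values completes $\vect{w}$
to a member of $\set{F}$. Let $\vect{W}'$ consist of the points with an
arrival in a further interval of length $t_2=2eq\ln5$. By
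Theorem~\ref{thm:spread}, applied to the conditional law of the patch,
\begin{equation*}
  \Pr[\vect{W}\cup\vect{W}'\notin\set{F}\mid\vect{W}=\vect{w}]
  \le\tfrac12\,\E{|\vect{R}|\mid\vect{W}=\vect{w}}.
\end{equation*}
Averaging over $\vect{w}$ gives a probability below $1/2$. Thus
\begin{equation*}
  p_c(\set{F})\le t_1+t_2=eq(\ln\ell+\ln225),
\end{equation*}
where $\ln225<6$. We conclude by letting $q$ decrease to
$q_f(\set{F})$.
\end{IEEEproof}

As a second illustration we insert Theorem~\ref{thm:spread} into the
sunflower argument of \cite{alwz,rao}, with the random partition of
Bell, Chueluecha, and Warnke \cite{bcw}. A sunflower with $m$ petals is
a family of $m$ sets whose pairwise intersections are all equal.

\begin{cor}\label{cor:sunflower}
Let $m\ge2$, $k\ge1$, $\delta\in(0,1]$, and
\begin{equation*}
  \kappa\triangleq e(1+\delta)\,m\ln(5k/\delta).
\end{equation*}
Every family of more than $\kappa^k$ sets of size $k$ contains a
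sunflower with $m$ petals.
\end{cor}

\begin{IEEEproof}
Choose a maximal set $\vect{r}$ that lies in at least a fraction
$\kappa^{-|\vect{r}|}$ of the members. Then $|\vect{r}|<k$, since the
family has more than $\kappa^k$ members. Draw a member containing
$\vect{r}$ uniformly at random and remove $\vect{r}$ from it. The
resulting pattern is nonempty, and it is $\kappa^{-1}$-spread by the
maximality of $\vect{r}$.

Assign the points of $V$ independently and uniformly to
$m'=\lceil(1+\delta)m\rceil-1$ parts. By Theorem~\ref{thm:spread}, each
part contains a possible value of the pattern with probability at least
$1-\delta/2\ge1/(1+\delta)$. The expected number of such parts is thus
at least $m'/(1+\delta)>m-1$. Hence there are $m$ disjoint values, and
adding $\vect{r}$ to each of them produces the sunflower.
\end{IEEEproof}

The choice $\delta=1/\ln k$ gives $\kappa=(e+o(1))\,m\ln k$ as
$k\to\infty$, uniformly in $m$.

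\section{The Error Exponent}\label{sec:exponent}

When the desired probability of failure is very small, the factor $e$
can be removed. Here we do not need a spread law. Define the
\emph{weight} of a family $\set{H}$ by
\begin{equation*}
  c_q(\set{H})\triangleq
  \min_{\set{U}\colon\set{H}\subseteq\up{\set{U}}}\
  \sum_{\vect{r}\in\set{U}}q^{|\vect{r}|}.
\end{equation*}
The choice $\set{U}=\{\emptyset\}$ shows that $c_q(\set{H})\le1$. By
the union bound, equality holds when $\set{H}$ is the family of values
of a $q$-spread pattern.

\begin{thm}\label{thm:exponent}
For every $\delta\in(0,1)$ there is a constant $C_\delta$ with the
following property. If the members of $\set{H}$ have at most
$\ell\ge1$ points and $c_q(\set{H})=1$, then for all $p\in(0,1)$,
\begin{equation*}
  \Pm(\set{H},p)\le C_\delta\,\ell^{25}\,(1-p)^{(1-\delta)/q}.
\end{equation*}
\end{thm}

The example in \eqref{eq:coupon} shows that the exponent $1/q$ cannot
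be increased. We have made no attempt to optimize the power of $\ell$.

The hypothesis in \cite{parkpham,bell} is $c_q(\set{H})>1/2$. It
implies $c_{2q}(\set{H})=1$, because doubling $q$ at least doubles the
contribution of every nonempty set. Under this hypothesis, therefore,
$\Pm(\set{H},p)\le\epsilon$ as soon as
\begin{equation*}
  p\ge\frac{2q}{1-\delta}
  \Bigl(\ln\frac1\epsilon+25\ln\ell+\ln C_\delta\Bigr).
\end{equation*}
The constant $2$ is optimal, as is seen by taking for $\set{H}$ a family
of $\lfloor1/(2q)\rfloor+1$ singletons and letting $q$ tend to zero.

To prove Theorem~\ref{thm:exponent}, we use the count of minimal
fragments of \cite{parkpham} in the following form. Let $\set{G}$ be a
family whose members have at most $k$ points. Denote by
$\set{G}_{\vect{w}}$ the family of inclusion-minimal sets among the
sets $\vect{s}\setminus\vect{w}$, $\vect{s}\in\set{G}$, and note that
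$\set{G}\subseteq\up{\set{G}_{\vect{w}}}$. A point $v\in\vect{z}$ is
\emph{pivotal} if $\vect{z}\in\up{\set{G}}$ and
$\vect{z}-v\notin\up{\set{G}}$. The number $\piv(\vect{z})$ of pivotal
points is at most $k$. If $\vect{r}\in\set{G}_{\vect{w}}$, then by
minimality every point of $\vect{r}$ is pivotal in
$\vect{w}\cup\vect{r}$. Thus \eqref{eq:shift} gives, for $\vect{W}$ of
law $\mu_p$ and for $j\ge1$,
\begin{equation}\label{eq:fragments}
  \mathsf{E}\biggl[\sum_{\vect{r}\in\set{G}_{\vect{W}},\,|\vect{r}|=j}
  q^{j}\biggr]\le\gamma^j\,\E{\binom{\piv(\vect{W})}{j}}.
\end{equation}
The next lemma obtains the right exponent for small patterns.

\begin{lem}\label{lem:small}
Let $\delta\in(0,1)$. If the members of $\set{G}$ have at most $k\ge1$
points and $c_q(\set{G})\ge1-\delta/2$, then
\begin{equation*}
  \Pm(\set{G},p)\le
  \exp\Bigl(\frac{2k}{\delta}-\frac{(1-\delta)\,t}{q}\Bigr).
\end{equation*}
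\end{lem}

\begin{IEEEproof}
Write $f(t)=\Pm(\set{G},p)$. When $\vect{W}\notin\up{\set{G}}$, all
members of $\set{G}_{\vect{W}}$ are nonempty, and their contributions
$q^{|\vect{r}|}$ add up to at least $c_q(\set{G})$. Summing
\eqref{eq:fragments} over $j\ge1$, we obtain
\begin{IEEEeqnarray*}{rCl}
  (1-\delta/2)\,f(t)&\le&\E{(1+\gamma)^{\piv(\vect{W})}-1}\\
  &\le&\gamma\,e^{k\gamma}\,\E{\piv(\vect{W})}.
\end{IEEEeqnarray*}
The Margulis-Russo formula \cite{russo} states that the derivative of
$\mu_p(\up{\set{G}})$ with respect to $p$ is $\E{\piv(\vect{W})}/p$.
Hence $-f'(t)=(\gamma/q)\,\E{\piv(\vect{W})}$. For
$t\ge t_0\triangleq2kq/\delta$ we have $k\gamma\le\delta/2$ by
\eqref{eq:gamma}, and so
\begin{equation*}
  -f'(t)\ge\frac{(1-\delta/2)^2}{q}\,f(t)\ge\frac{1-\delta}{q}\,f(t).
\end{equation*}
Integrating from $t_0$ proves the claim for $t\ge t_0$. For smaller $t$
the claimed bound exceeds one.
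\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:exponent}]
Choose an integer $k_0$ such that
\begin{equation*}
  2^{-k_0/2}\le\min\{e^{-16}/2,\ \delta/6\}.
\end{equation*}
We reduce the size of the patterns to $k_0$ in rounds, repeating the
unsuccessful ones as in \cite{bell}.

Start with $\set{G}=\set{H}$ and $k=\lfloor\ell\rfloor$. As long as
$k>k_0$, let $\vect{W}$ consist of the points with an arrival in the
next time interval of length $16q$. For this interval
$\gamma\le1/16$. By \eqref{eq:fragments}, the sum of $q^{|\vect{r}|}$
over the members of $\set{G}_{\vect{W}}$ with more than $k/2$ points
has expectation at most $2^k16^{-k/2}=2^{-k}$. Call the round
successful if this sum is at most $2^{-k/2}$. By Markov's inequality,
the round is unsuccessful with probability at most
$2^{-k/2}\le e^{-16}/2$, whatever the past. After a successful round,
replace $\set{G}$ by the members of $\set{G}_{\vect{W}}$ with at most
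$k/2$ points, and replace $k$ by $\lfloor k/2\rfloor$. After an
unsuccessful round, change nothing.

At every stage, each member of $\set{G}$, together with the points that
have arrived so far, contains a member of $\set{H}$. A successful round
lowers $c_q(\set{G})$ by at most $2^{-k/2}$. The total loss is thus at
most
\begin{equation*}
  \sum_{k>k_0}2^{-k/2}\le3\cdot2^{-k_0/2}\le\delta/2,
\end{equation*}
and the final family satisfies the hypotheses of Lemma~\ref{lem:small}
with $k_0$ in place of $k$.

Let $\Theta$ be the time at which the rounds end. The number $N$ of
rounds spent on one value of $k$ satisfies, conditionally on the
earlier rounds,
\begin{equation*}
  \E{e^{16N}}\le\sum_{j\ge0}e^{16(j+1)}
  \Bigl(\frac{e^{-16}}{2}\Bigr)^{j}=2e^{16}.
\end{equation*}
At most $\log_2\ell$ values of $k$ occur, so
\begin{equation*}
  \E{e^{\Theta/q}}\le(2e^{16})^{\log_2\ell}\le\ell^{25}.
\end{equation*}
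The arrivals after time $\Theta$ are independent of the rounds.
Applying Lemma~\ref{lem:small} to the interval $(\Theta,t]$, we obtain
\begin{equation*}
  \Pm(\set{H},p)\le
  \E{\exp\Bigl(\frac{2k_0}{\delta}
  -\frac{(1-\delta)(t-\Theta)}{q}\Bigr)},
\end{equation*}
where on the event $\Theta\ge t$ we have used that the exponential
exceeds one. The theorem follows with $C_\delta=e^{2k_0/\delta}$.
\end{IEEEproof}

\appendix

We prove Lemma~\ref{lem:decay} by extending an optimal rule for time
$t$ to time $t+h$ and differentiating its cost.

Let $\vect{N}$ consist of the points with an arrival in $(t,t+h]$. It
is independent of $(\vect{S},\vect{W},\vect{R})$. Put
\begin{equation*}
  \vect{W}'=\vect{W}\cup\vect{N},\qquad
  \vect{R}'=\vect{R}\setminus\vect{N}.
\end{equation*}
Then $\vect{W}'$ is independent of $\vect{S}$ and has the law of the
covering-set at time $t+h$, which we denote by $M_h$. Moreover,
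$\vect{R}'\subseteq\vect{S}\setminus\vect{W}'$ and
$\vect{W}'\cup\vect{R}'=\vect{Z}\cup\vect{N}\in\up{\set{H}}$. The
conditional law of $\vect{R}'$ given $(\vect{S},\vect{W}')$ is
therefore a rule. Let $Q_h$ be the law of $\vect{Z}\cup\vect{N}$, so
that $Q_0=P_{\vect{Z}}$ and $M_0=\mu_p$. Since
$|\vect{R}'|\le|\vect{R}|$,
\begin{equation*}
  J(t+h)-J(t)\le\Delta(h)\triangleq D(Q_h\|M_h)-D(Q_0\|M_0).
\end{equation*}

Each absent point is added at rate one. Hence, for every function $g$,
\begin{IEEEeqnarray}{l}
  \frac{d}{dh}\Big|_{h=0}\sum_{\vect{z}}Q_h(\vect{z})\,g(\vect{z})
  \nonumber\\
  \qquad=\sum_{\vect{z}}\sum_{v\in\vect{z}}
  Q_0(\vect{z}-v)\bigl(g(\vect{z})-g(\vect{z}-v)\bigr),
  \label{eq:forward}
\end{IEEEeqnarray}
and the same identity holds with $M$ in place of $Q$.

Suppose first that $Q_0(\vect{z})=0<Q_0(\vect{z}-v)$ for some
$\vect{z}$ and some $v\in\vect{z}$. Then $Q_h(\vect{z})$ is of exact
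order $h$, so $\vect{z}$ contributes a negative term of order
$h\ln(1/h)$ to $\Delta(h)$. The other sets of $Q_0$-probability zero
contribute nonpositive terms when $h$ is small, and the sets of
positive $Q_0$-probability contribute $O(h)$. Thus
$\Delta(h)/h\to-\infty$, and the lemma holds.

Otherwise the support of $Q_0$ is an increasing family. It is then also
the support of $Q_h$, and $\Delta$ is differentiable at zero. The
derivatives of the numbers $Q_h(\vect{z})$ sum to zero, so
\begin{equation*}
  \Delta'(0)=\frac{d}{dh}\Big|_{h=0}\sum_{\vect{z}\colon L(\vect{z})>0}
  \bigl(Q_h(\vect{z})\ln L(\vect{z})-M_h(\vect{z})L(\vect{z})\bigr).
\end{equation*}
We apply \eqref{eq:forward} to $Q$ with $g=\ln L$ on the support, and
to $M$ with $g=L$. Using
$\mu_p(\vect{z}-v)=\frac{1-p}{p}\,\mu_p(\vect{z})$, we find
\begin{equation}\label{eq:dissipation}
  \Delta'(0)=-\frac{1-p}{p}\,
  \mathsf{E}\biggl[\sum_{v\in\vect{Z}}
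  \varphi\Bigl(\frac{L(\vect{Z}-v)}{L(\vect{Z})}\Bigr)\biggr],
\end{equation}
where $\varphi(x)\triangleq x\ln x-x+1$ and $\varphi(0)\triangleq1$.
The function $\varphi$ is nonnegative, it increases on $[1,\infty)$,
and $\varphi(e)=1$. By \eqref{eq:critical}, every critical point
therefore contributes at least one to the sum in
\eqref{eq:dissipation}, and Lemma~\ref{lem:decay} follows.

\end{document}
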